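\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HK}{\mathbb{S}}
\newcommand{\PK}{\mathbb{P}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Heat}{\mathcal{H}}
\newcommand{\Semi}{\mathcal{S}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for fractional parabolic\\
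problems with singular boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fractional heat equation in a bounded domain, lateral data are typically
prescribed as the coefficient of a boundary singularity. Chan, G\'omez-Castro and
V\'azquez proved that this problem is well posed in a weighted $L^1$ space, for a
general class of operators described through their Green functions. We give a
short, self-contained proof of their theorem in its full generality.

Once the boundary weight is divided out, the inequalities of H\"older and Bessel
show that the eigenfunction series of the heat kernel converges uniformly up to
the boundary. The initial datum, the forcing term and the boundary datum then form
a single finite measure, and the weak formulation reduces to Fubini's theorem. The
proof needs no Sobolev inequality, Weyl-type law, Hille--Yosida theorem, weak
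compactness or approximation of the boundary data.
\end{abstract}

\tableofcontents

\section{Introduction}

For the classical heat equation in a bounded domain $\Omega\subset\mathbb R^n$, one
prescribes the values of the solution on the lateral boundary. The restricted and
spectral fractional Laplacians behave differently, already in the elliptic case.
Abatangelo \cite{Ab} and Abatangelo and Dupaigne \cite{AD} found that the quantity
to be prescribed is the coefficient of a boundary blow-up. Abatangelo,
G\'omez-Castro and V\'azquez \cite{AGV} extended this to a class of operators
defined by Green function estimates, and Chan, G\'omez-Castro and V\'azquez
\cite{CGV} proved that the corresponding parabolic problem is well posed.

The proof in \cite{CGV} passes through a good deal of semigroup theory, spectral
theory and compactness. It is natural to ask how much of this the theorem requires.
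We show here that it requires very little.

\subsection{The evolution problem}

Let $s\in(0,1)$, $\gamma\in(0,1]$, $n>2s$ and $T>0$, and write
$\delta(x)=\dist(x,\Omega^c)$. We consider
\begin{equation}\label{eq:problem}
\begin{dcases}
u_t+\Ls u=f & \text{in }(0,T)\times\Omega,\\
\E u=h & \text{on }(0,T)\times\partial\Omega,\\
u=0 & \text{in }(0,T)\times\Omega^c\text{ (if applicable)},\\
u(0,\cdot)=u_0 & \text{in }\Omega.
\end{dcases}
\end{equation}
The operator $\Ls$ has order $2s$, and its Green function vanishes at the boundary
like $\delta^\gamma$. The boundary operator is
$\E u(t,\zeta)=\lim_{x\to\zeta}u(t,x)/u^\star(x)$, where $u^\star$ is a reference
$\Ls$-harmonic function. For the restricted, spectral and censored fractional
Laplacians, $u^\star\asymp\delta^{2s-\gamma-1}$. As in \cite{CGV}, the four
conditions in \eqref{eq:problem} are imposed together through one integral
identity, the \emph{weak-dual formulation}.

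\subsection{Assumptions, main result and plan of the paper}

We work in the setting of \cite{CGV}, which is recalled in full at the beginning of
Sections~\ref{sec:elliptic} and~\ref{sec:kernel}. Its hypotheses are:
\begin{itemize}
\item \eqref{H1}: the Green function is symmetric, with matching upper and lower bounds;
\item \eqref{H2}: Green potentials divided by $\delta^\gamma$ are continuous on $\Ob$;
\item \eqref{H3}: the heat semigroup is submarkovian;
\item \eqref{H4}: the Green function divided by $\delta^\gamma$ has boundary limits.
\end{itemize}
The following statement is \cite[Theorem 1.1]{CGV}, except that we do not assume
\eqref{H4}.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Let $u_0\in L^1(\Omega,\delta^\gamma)$,
$f\in L^1(0,T;L^1(\Omega,\delta^\gamma))$ and $h\in L^1((0,T)\times\partial\Omega)$.
Then \eqref{eq:problem} has exactly one solution
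$u\in L^1(0,T;L^1(\Omega,\delta^\gamma))$ in the weak-dual sense \eqref{eq:weak}.
It is the function $\Heat[u_0,f,h]$ given by \eqref{eq:formula}, and
\begin{equation}\label{eq:estimate}
\int_0^T\!\!\int_\Omega |u|\,\delta^\gamma\diff x\diff t
\le C\left(\int_\Omega|u_0|\,\delta^\gamma\diff x
+\int_0^T\!\!\int_\Omega|f|\,\delta^\gamma\diff x\diff t
+\int_0^T\!\!\int_{\partial\Omega}|h|\diff\zeta\diff t\right).
\end{equation}
\end{theorem}

\noindent\emph{Notation.} The space $L^1(\Omega,\delta^\gamma)$ is
$L^1(\Omega,\delta^\gamma\diff x)$, and $\diff\zeta$ is the surface measure. For a
function space $Y$, we put $\delta^\gamma Y=\{\delta^\gamma v:v\in Y\}$, normed by
$\|v\|_Y$. Positive constants $c,C$ may change from line to line. They depend on
$\Omega$ and $\Ls$, but never on $T$ or on the data.

\medskip

The proof in \cite{CGV} has three stages. First, the semigroup is extended to
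$L^1(\Omega,\delta^\gamma)$ by the Hille--Yosida theorem. Second, a one-sided
Weyl's law is derived from a Sobolev inequality, and is combined with eigenfunction
bounds from the elliptic theory to construct the heat kernel. Third, the weak
formulation is checked for $L^2$ data and extended by density, and the case
$h\neq0$ is reached by concentrating forcing terms at the boundary. This last step
uses uniform integrability, the Dunford--Pettis theorem and tubular neighbourhoods.
The time-fractional sequel \cite{CGV2} starts from the same heat kernel and also
uses concentration. Armstrong, Bogdan and Rutkowski \cite{ABR} treat Lipschitz sets
and boundary measures, but only for the restricted fractional Laplacian, whose sharp
heat kernel estimates they use. We know of no other proof of
Theorem~\ref{thm:main} for the general class.

Two observations replace the three stages. The first is that the eigenfunctions
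should be estimated all at once. Bessel's inequality does this, and then the rate at
which the eigenvalues diverge becomes irrelevant. The second is that the normalised
heat kernel is continuous on $\Ob\times\Ob$ and has bounded mass. Hence a source on
$\partial\Omega$ can be treated exactly like a source in $\Omega$, and there is
nothing to approximate.

The ingredients are known, and our contribution is the way they are combined.
Dividing out the boundary weight is a form of the ground state transform, see Davies
and Simon \cite{DS} and, for Green operators, Pinchover \cite{Pin}.
Fern\'andez-Real and Ros-Oton \cite{FR} deduced parabolic boundary regularity from
elliptic regularity through eigenfunctions, and \cite{CGV} follows them. The
smoothing property of a power of the Green operator is quoted in \cite{CGV} from
\cite{AGV,CGV0}; we prove it directly. Related weighted kernel estimates appear in
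\cite{AGV,HN}. Our use of Bessel's inequality comes from the classical
Hilbert--Schmidt and Mercer theory of bilinear expansions \cite[Chapter VI]{RN}.
Boundary measures are integrated against a normalised heat kernel in \cite{Mu,MM}
for second-order operators, and in \cite{ABR}. Weighted initial data are regarded as
measures on $\Ob$ in \cite{HIT,Hi}. No result of these papers is used in the proof.

In Section~\ref{sec:elliptic} we prove the one elliptic estimate that we need, and
in Section~\ref{sec:kernel} we construct the heat kernel.
Section~\ref{sec:candidate} expresses the candidate solution and the weak
formulation in terms of a single measure. Theorem~\ref{thm:main} follows in
Section~\ref{sec:proof}, and Section~\ref{sec:comments} collects some comments.

\section{Elliptic preliminaries}\label{sec:elliptic}

\subsection{The Green operator}

The operator $\Ls$ enters only through its inverse under homogeneous conditions,
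\[
\Green[f](x)=\int_\Omega\G(x,y)f(y)\diff y .
\]
We assume that, for $x\ne y$ in $\Omega$,
\begin{equation}\label{H1}\tag{H$_1$}
\G(x,y)=\G(y,x)\asymp|x-y|^{2s-n}
\left(\frac{\delta(x)\delta(y)}{|x-y|^2}\wedge1\right)^{\gamma},
\end{equation}
and that
\begin{equation}\label{H2}\tag{H$_2$}
\Green:\delta^\gamma L^\infty(\Omega)\to\delta^\gamma C(\Ob)\quad\text{is continuous.}
\end{equation}
The $\gamma$-normal derivative of a function $v$ at $\zeta\in\partial\Omega$ is
$\D_\gamma v(\zeta)\defeq\lim_{\Omega\ni x\to\zeta}v(x)/\delta(x)^\gamma$. For a
kernel, it is taken in the first space variable. The further hypothesis of
\cite{CGV},
\begin{equation}\label{H4}\tag{H$_4$}
\D_\gamma\G(\zeta,y)\quad\text{exists for all }\zeta\in\partial\Omega,\ y\in\Omega,
\end{equation}
allows one to define $u^\star=\int_{\partial\Omega}\D_\gamma\G(\zeta,\cdot)\diff\zeta$.
This function does not appear in the weak-dual formulation, and we will not use
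\eqref{H4}.

As in \cite[Section 2]{CGV}, the space $L^2(\Omega)$, with scalar product
$\langle\cdot,\cdot\rangle$, has an orthonormal basis $(\varphi_k)_{k\ge1}$ such that
\begin{equation}\label{eq:basis}
\Green[\varphi_k]=\lambda_k^{-1}\varphi_k,\qquad
0<\lambda_1\le\lambda_2\le\cdots,\qquad\lambda_k\to\infty .
\end{equation}
This is part of the setting, since the semigroup in \eqref{H3} is defined from it.
It says no more than that $\Green$ is positive definite. Indeed, $\Green$ is
self-adjoint, and it is compact because by \eqref{H1} the bounded kernels
$\G\chi_{\{|x-y|>r\}}$ approximate it in operator norm, with error $O(r^{2s})$. We
assume nothing else about $\lambda_k$ or $\varphi_k$.

\subsection{Dividing out the boundary weight}

Consider the finite measure $\diff m=\delta^{2\gamma}\diff x$ on $\Omega$, and let
$\|\cdot\|_q$ denote the norm of $L^q(m)$. The map $g\mapsto\delta^\gamma g$ is
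unitary from $L^2(m)$ onto $L^2(\Omega)$, and it turns $\Green$ into
\[
\Kop g(x)\defeq\frac{\Green[\delta^\gamma g](x)}{\delta(x)^\gamma}
=\int_\Omega\K(x,y)g(y)\diff m(y),\qquad
\K(x,y)\defeq\frac{\G(x,y)}{\delta(x)^\gamma\delta(y)^\gamma}.
\]
The functions $\psi_k\defeq\varphi_k/\delta^\gamma$ form an orthonormal basis of
$L^2(m)$, and $\Kop\psi_k=\lambda_k^{-1}\psi_k$. By \eqref{H1}, the kernel $\K$ is
symmetric and
\[
\K(x,y)\asymp|x-y|^{2s-n}\,\max\bigl\{|x-y|^2,\ \delta(x)\delta(y)\bigr\}^{-\gamma}.
\]
The maximum is at least $\delta(y)^2/4$, because $|x-y|<\delta(y)/2$ implies
$\delta(x)>\delta(y)/2$. As $\Omega$ is bounded, we obtain
\begin{equation}\label{eq:K}
c\le\K(x,y)\le C|x-y|^{2s-n-2\gamma},\qquad
\K(x,y)\,\delta(y)^{2\gamma}\le C|x-y|^{2s-n}.
\end{equation}
From now on, $N$ is the least integer with $N>\frac{n+2\gamma}{4s}$.

\begin{lemma}\label{lem:smoothing}
Assume \eqref{H1}. There is a constant $A$ such that
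$\|\Kop^Ng\|_\infty\le A\|g\|_2$ for all $g\in L^2(m)$.
\end{lemma}

\begin{proof}
Let $p=\frac{2N}{2N-1}$. By the choice of $N$, the number
$\varepsilon\defeq2s-(p-1)(n+2\gamma-2s)$ is positive. Writing
$\K^p\diff m=\K^{p-1}\cdot\K\,\delta^{2\gamma}\diff y$ and using \eqref{eq:K}, we get
\begin{equation}\label{eq:Kp}
\int_\Omega\K(x,y)^p\diff m(y)\le C\int_\Omega|x-y|^{\varepsilon-n}\diff y\le C,
\qquad x\in\Omega .
\end{equation}
We claim that $\Kop:L^q(m)\to L^r(m)$ is bounded whenever $2\le q<r\le\infty$ and
$\frac1r=\frac1q-\frac1{2N}$. The lemma follows by applying this $N$ times, starting
from $q=2$.

The claim is Young's inequality for integral operators, whose proof we recall. If
$r=\infty$, then $q$ is conjugate to $p$, and we use H\"older's inequality and
\eqref{eq:Kp}. If $r<\infty$, let $\|g\|_q=1$ and write
\[
\K\,|g|=\bigl(\K^p|g|^q\bigr)^{\frac1r}\,\bigl(\K^p\bigr)^{1-\frac1q}\,
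\bigl(|g|^q\bigr)^{\frac1{2N}} .
\]
The three outer exponents add up to $1$, so H\"older's inequality and \eqref{eq:Kp}
give
\[
|\Kop g(x)|^r\le C\int_\Omega\K(x,y)^p|g(y)|^q\diff m(y).
\]
Integrating in $\diff m(x)$, and using \eqref{eq:Kp} and the symmetry of $\K$, we
find $\|\Kop g\|_r\le C$.
\end{proof}

\section{Construction and estimates of the heat kernel}\label{sec:kernel}

The heat semigroup is defined on $L^2(\Omega)$ by
\begin{equation}\label{eq:semigroup}
\Semi(t)[u_0]=\sum_{k=1}^\infty e^{-\lambda_kt}\langle u_0,\varphi_k\rangle\varphi_k,
\end{equation}
and the remaining hypothesis is
\begin{equation}\label{H3}\tag{H$_3$}
0\le u_0\le1\quad\Longrightarrow\quad0\le\Semi(t)[u_0]\le1\quad\text{for all }t\ge0.
\end{equation}

\begin{theorem}\label{thm:kernel}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Then $\psi_k\in C(\Ob)$ for all $k$, and
\[
\PK(t,x,y)\defeq\sum_{k=1}^\infty e^{-\lambda_kt}\psi_k(x)\psi_k(y)
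\]
is a continuous function on $(0,\infty)\times\Ob\times\Ob$, symmetric in $x$ and $y$.
It satisfies
\begin{equation}\label{eq:mass}
\PK\ge0,\qquad\int_\Omega\PK(t,x,y)\diff m(x)\le Ce^{-\lambda_1t}
\quad\text{for all }t>0,\ y\in\Ob .
\end{equation}
For $t>0$, the integral kernel of $\Semi(t)$ and its $\gamma$-normal derivative exist
and are given by
\begin{equation}\label{eq:S}
\HK(t,x,y)=\delta(x)^\gamma\,\PK(t,x,y)\,\delta(y)^\gamma,\qquad
\D_\gamma\HK(t,\zeta,y)=\PK(t,\zeta,y)\,\delta(y)^\gamma .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1. Uniform convergence.}
The function $\psi_k=\lambda_k^N\Kop^N\psi_k$ is bounded by
Lemma~\ref{lem:smoothing}. Hence $\psi_k=\lambda_k\Kop\psi_k$ belongs to $C(\Ob)$ by
\eqref{H2}. For real numbers $a_1,\dots,a_M$, Lemma~\ref{lem:smoothing} applied to
$g=\sum_{k\le M}a_k\psi_k$ gives
\[
\Bigl|\sum_{k\le M}a_k\lambda_k^{-N}\psi_k(x)\Bigr|
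\le A\Bigl(\sum_{k\le M}a_k^2\Bigr)^{1/2}
\]
for almost every $x$, and so by continuity for every $x\in\Ob$. Now fix $x$, choose
$a_k=\lambda_k^{-N}\psi_k(x)$ and let $M\to\infty$. We obtain the Bessel inequality
\begin{equation}\label{eq:Bessel}
\sum_{k=1}^\infty\lambda_k^{-2N}\psi_k(x)^2\le A^2,\qquad x\in\Ob .
\end{equation}
By the Cauchy--Schwarz inequality, for $t\ge t_0>0$ and $x,y\in\Ob$,
\begin{equation}\label{eq:tail}
\sum_{k\ge M}e^{-\lambda_kt}|\psi_k(x)\psi_k(y)|
\le A^2\sup_{\lambda\ge\lambda_M}\lambda^{2N}e^{-\lambda t_0}.
\end{equation}
The right-hand side tends to $0$ because $\lambda_M\to\infty$. So the series
converges uniformly on $[t_0,\infty)\times\Ob\times\Ob$, and $\PK$ is continuous and
symmetric.

\medskip
\noindent\textbf{Step 2. Identification and sign.}
Define $\HK$ by the first formula in \eqref{eq:S}. The second one follows from the
continuity of $\PK$. For $u_0\in L^2(\Omega)$, termwise integration shows that
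$\int_\Omega\HK(t,\cdot,y)u_0(y)\diff y$ is the series \eqref{eq:semigroup}, so $\HK$
is the kernel of $\Semi(t)$. By \eqref{H3}, the integral of $\HK(t,\cdot,\cdot)$ over
any product of two balls in $\Omega$ is non-negative. By continuity, $\PK\ge0$
everywhere.

\medskip
\noindent\textbf{Step 3. Mass.}
Let $w=|\psi_1|\in C(\Ob)$ and expand $w=\sum_kb_k\psi_k$, with $\sum_kb_k^2=1$.
Since $\K\ge0$,
\[
\sum_{k=1}^\infty\lambda_k^{-1}b_k^2=\int_\Omega w\,\Kop w\diff m
\ge\int_\Omega\psi_1\,\Kop\psi_1\diff m=\lambda_1^{-1}.
\]
This forces $b_k=0$ whenever $\lambda_k>\lambda_1$. In particular
$w=\lambda_1\Kop w$, and the lower bound in \eqref{eq:K} gives $w\ge c>0$.
Integrating termwise once more, we find for all $y\in\Ob$ that
\[
c\int_\Omega\PK(t,x,y)\diff m(x)\le\int_\Omega\PK(t,x,y)w(x)\diff m(x)
=e^{-\lambda_1t}w(y)\le Ce^{-\lambda_1t}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:extension}
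By \eqref{eq:mass} and Tonelli's theorem, the integral operator with kernel
$\HK(t,\cdot,\cdot)$ is bounded on $L^1(\Omega,\delta^\gamma)$, in which $L^2(\Omega)$
is dense. It is therefore the unique continuous extension of $\Semi(t)$ to that
space, which is the extension used in \cite{CGV}. We also denote it by $\Semi(t)$.
\end{remark}

\section{Candidate solution and weak formulation}\label{sec:candidate}

In this section and the next, the hypotheses and the data are those of
Theorem~\ref{thm:main}. We set $\PK(t,\cdot,\cdot)=0$ for $t\le0$.

\subsection{The data as a single measure}

The representation formula of \cite{CGV} is
\begin{equation}\label{eq:formula}
\begin{split}
\Heat[u_0,f,h](t,x)\defeq{}&\Semi(t)[u_0](x)
+\int_0^t\Semi(t-\sigma)[f(\sigma,\cdot)](x)\diff\sigma\\
&+\int_0^t\!\int_{\partial\Omega}\D_\gamma\HK(t-\sigma,\zeta,x)\,h(\sigma,\zeta)
\diff\zeta\diff\sigma .
\end{split}
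\end{equation}
On $X=[0,T)\times\Ob$, define the finite signed measure
\[
\diff\mu(\sigma,y)\defeq
\begin{dcases}
u_0(y)\,\delta(y)^\gamma\diff y&\text{on }\{0\}\times\Omega,\\
f(\sigma,y)\,\delta(y)^\gamma\diff y\diff\sigma&\text{on }(0,T)\times\Omega,\\
h(\sigma,y)\diff\zeta(y)\diff\sigma&\text{on }[0,T)\times\partial\Omega .
\end{dcases}
\]
Its total variation $|\mu|(X)$ is the bracket on the right of \eqref{eq:estimate}.
By \eqref{eq:S}, the three terms of \eqref{eq:formula} are the three parts of one
integral:
\begin{equation}\label{eq:potential}
\Heat[u_0,f,h](t,x)=\delta(x)^\gamma\int_X\PK(t-\sigma,x,y)\diff\mu(\sigma,y).
\end{equation}
Tonelli's theorem and \eqref{eq:mass} give
\begin{equation}\label{eq:Tonelli}
\int_0^T\!\!\int_\Omega\int_X\PK(t-\sigma,x,y)\diff|\mu|(\sigma,y)\diff m(x)\diff t
\le C\int_X\int_\sigma^Te^{-\lambda_1(t-\sigma)}\diff t\diff|\mu|(\sigma,y)
\le C\,|\mu|(X).
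\end{equation}
Thus the integral in \eqref{eq:potential} converges absolutely for almost every
$(t,x)$, and $u=\Heat[u_0,f,h]$ belongs to $L^1(0,T;L^1(\Omega,\delta^\gamma))$ and
satisfies \eqref{eq:estimate}.

\subsection{Weak-dual solutions}

Following \cite[Section 8]{CGV}, we call $u\in L^1(0,T;L^1(\Omega,\delta^\gamma))$ a
\emph{weak-dual solution} of \eqref{eq:problem} if, for every
$\phi\in\delta^\gamma L^\infty((0,T)\times\Omega)$,
\begin{equation}\label{eq:weak}
\begin{split}
\int_0^T\!\!\int_\Omega u(t,x)\,\phi(T-t,x)\diff x\diff t
={}&\int_\Omega u_0(x)\,\Heat[0,\phi,0](T,x)\diff x\\
&+\int_0^T\!\!\int_\Omega f(t,x)\,\Heat[0,\phi,0](T-t,x)\diff x\diff t\\
&+\int_0^T\!\!\int_{\partial\Omega}h(t,\zeta)\,
\D_\gamma\Heat[0,\phi,0](T-t,\zeta)\diff\zeta\diff t .
\end{split}
\end{equation}
The next lemma shows that the right-hand side is well defined, and that it is also
a single integral against $\mu$.

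\begin{lemma}\label{lem:test}
Let $\phi=\delta^\gamma g$ with $g\in L^\infty((0,T)\times\Omega)$. Then
\[
\Phi(t,y)\defeq\int_0^T\!\!\int_\Omega\PK(t-\tau,x,y)\,g(\tau,x)\diff m(x)\diff\tau
\]
is continuous on $[0,T]\times\Ob$. We have $\Heat[0,\phi,0]=\delta^\gamma\Phi$ on
$[0,T]\times\Omega$, and $\D_\gamma\Heat[0,\phi,0]=\Phi$ on
$[0,T]\times\partial\Omega$. Consequently, \eqref{eq:weak} is the identity
\begin{equation}\label{eq:weak mu}
\int_0^T\!\!\int_\Omega u(t,x)\,\phi(T-t,x)\diff x\diff t
=\int_X\Phi(T-\sigma,y)\diff\mu(\sigma,y).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kernel}, the inner integral is bounded by $C\|g\|_{L^\infty}$,
and for fixed $\tau$ it is continuous at every point $(t,y)$ with $t\ne\tau$.
Dominated convergence in $\tau$ shows that $\Phi$ is continuous. Formula
\eqref{eq:potential} for the data $(0,\phi,0)$, together with the symmetry of $\PK$,
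gives $\Heat[0,\phi,0]=\delta^\gamma\Phi$. Dividing by $\delta^\gamma$ and approaching
the boundary gives $\D_\gamma\Heat[0,\phi,0]=\Phi$. The last assertion follows from
the definition of $\mu$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:proof}

\begin{proof}
\textbf{Step 1. Existence.}
Let $u=\Heat[u_0,f,h]$. We have seen that $u$ lies in the required space and
satisfies \eqref{eq:estimate}. Let $\phi=\delta^\gamma g$ with $g$ bounded. We insert
\eqref{eq:potential}, apply Fubini's theorem, which is allowed by
\eqref{eq:Tonelli}, and substitute $\tau=T-t$:
\begin{align*}
\int_0^T\!\!\int_\Omega u(t,x)\,\phi(T-t,x)\diff x\diff t
&=\int_X\int_0^T\!\!\int_\Omega\PK(t-\sigma,x,y)\,g(T-t,x)
\diff m(x)\diff t\diff\mu(\sigma,y)\\
&=\int_X\Phi(T-\sigma,y)\diff\mu(\sigma,y).
\end{align*}
By Lemma~\ref{lem:test}, $u$ is a weak-dual solution.

\medskip
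\noindent\textbf{Step 2. Uniqueness.}
As in \cite{CGV}, this is immediate from the formulation. Let $v$ be the difference
of two weak-dual solutions with the same data. Subtracting the two identities
\eqref{eq:weak} with $\phi(t,x)=\delta(x)^\gamma\sign v(T-t,x)$ gives
$\int_0^T\!\int_\Omega|v|\,\delta^\gamma\diff x\diff t=0$.
\end{proof}

\section{Comments and extensions}\label{sec:comments}

\begin{itemize}
\item Hypothesis \eqref{H2} was used only to show that $\psi_k\in C(\Ob)$, and
\eqref{H3} only to show that $\PK\ge0$. The geometry of $\partial\Omega$ played no
role beyond providing the measure $\diff\zeta$.

\item The special form of $\mu$ was not needed for \eqref{eq:Tonelli} or in
Section~\ref{sec:proof}. For any finite signed Borel measure $\mu$ on $X$, the
right-hand side of \eqref{eq:potential} is the unique solution of \eqref{eq:weak mu}
in $L^1(0,T;L^1(\Omega,\delta^\gamma))$. Its norm is at most $C|\mu|(X)$, and it is
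non-negative if $\mu\ge0$. So all three data may be measures.

\item Suppose that $\mu_j\to\mu$ against every continuous function on
$[0,T]\times\Ob$. Since $\Phi$ is continuous, \eqref{eq:weak mu} shows that the
corresponding solutions converge weakly in $L^1(0,T;L^1(\Omega,\delta^\gamma))$. In
particular, forcing terms that concentrate at the boundary in this sense produce
boundary data in the limit. This is the mechanism behind the construction in
\cite{CGV}, and here it is a consequence of the theorem.

\item Taking $M=1$ and $t_0=t$ in \eqref{eq:tail} gives
$\HK(t,x,y)\le Ct^{-2N}\delta(x)^\gamma\delta(y)^\gamma$ for all admissible $s$ and
$\gamma$. We have not tried to optimise the exponent. The one-sided Weyl's law
$\lambda_k\ge ck^{2s/n}$ is a separate result of \cite{CGV}, which we neither use nor
reprove. Nor do we address the question, raised there, of whether \eqref{H4} follows
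from the other hypotheses.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ab} N. Abatangelo. Large $s$-harmonic functions and boundary blow-up
solutions for the fractional Laplacian. \emph{Discrete Contin. Dyn. Syst.} 35 (2015),
5555--5607.

\bibitem{AD} N. Abatangelo and L. Dupaigne. Nonhomogeneous boundary conditions for
the spectral fractional Laplacian. \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 34 (2017), 439--467.

\bibitem{AGV} N. Abatangelo, D. G\'omez-Castro and J. L. V\'azquez. Singular boundary
behaviour and large solutions for fractional elliptic equations. arXiv:1910.00366.

\bibitem{ABR} G. Armstrong, K. Bogdan and A. Rutkowski. Caloric functions and boundary
regularity for the fractional Laplacian in Lipschitz open sets. arXiv:2403.03840.

\bibitem{CGV0} H. Chan, D. G\'omez-Castro and J. L. V\'azquez. Blow-up phenomena in
nonlocal eigenvalue problems: when theories of $L^1$ and $L^2$ meet. arXiv:2004.04579.

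\bibitem{CGV} H. Chan, D. G\'omez-Castro and J. L. V\'azquez. Singular solutions for
fractional parabolic boundary value problems. arXiv:2007.13391.

\bibitem{CGV2} H. Chan, D. G\'omez-Castro and J. L. V\'azquez. Singular solutions for
space-time fractional equations in a bounded domain. arXiv:2304.04431.

\bibitem{DS} E. B. Davies and B. Simon. Ultracontractivity and the heat kernel for
Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.} 59 (1984),
335--395.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton. Boundary regularity for the
fractional heat equation. arXiv:1412.0275.

\bibitem{Hi} K. Hisa. Optimal singularities of initial data of a fractional semilinear
heat equation in open sets. arXiv:2312.10969.

\bibitem{HIT} K. Hisa, K. Ishige and J. Takahashi. Initial traces and solvability for
a semilinear heat equation on a half space of $\mathbb R^N$. \emph{Trans. Amer. Math.
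Soc.} 376 (2023).

\bibitem{HN} P.-T. Huynh and P.-T. Nguyen. Semilinear nonlocal elliptic equations with
source term and measure data. arXiv:2101.03941.

\bibitem{MM} P. J. Mendez-Hernandez and M. Murata. Semismall perturbations,
semi-intrinsic ultracontractivity, and integral representations of nonnegative
solutions for parabolic equations. arXiv:0905.2617.

\bibitem{Mu} M. Murata. Integral representations of nonnegative solutions for
parabolic equations and elliptic Martin boundaries. \emph{J. Funct. Anal.} 245 (2007),
177--212.

\bibitem{Pin} Y. Pinchover. On the boundedness and compactness of weighted Green
operators of second-order elliptic operators. arXiv:1601.01464.

\bibitem{RN} F. Riesz and B. Sz.-Nagy. \emph{Functional Analysis}. Ungar, New York,
1955.

\end{thebibliography}

\end{document}
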